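# Exact and error-optimal simulation of the general semi-classical Rabi model with a multilevel qubit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a qubit with one drive line can simulate the general semi-classical Rabi model without the rotating-wave approximation, without the two-level approximation, and without accumulating coherent error. For a two-level device we give an explicit waveform, valid for all simulated couplings below the qubit frequency. For a device with any finite number of levels and resolved transitions, we construct a weak drive that reproduces the target exactly, up to known frame phases, on an unending grid of times. We also find the smallest time-averaged error that any bounded waveform can reach. For a transmon of anharmonicity $\alpha$ and simulated couplings $\Omega_{1,2}$, it is close to $(\Omega_1^2+\Omega_2^2)/4\alpha^2$ when the simulated frequencies are small on the scale of the device. The results are analytic and cover all ratios of the simulated parameters, including extremely strong driving.

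---

A two-level atom in a classical oscillating field [1] is the basic model of coherent control. When the coupling approaches the level splitting, the rotating-wave approximation (RWA) fails and the motion is no longer sinusoidal [2,3]. Much larger couplings are hard to produce directly, so they are simulated in a rotating frame. Laucht *et al.* did this with one frequency-modulated tone [4]. Dai *et al.* used two tones on a transmon [5] and obtained the general, anisotropic model [6], whose rotating and counter-rotating couplings are independent.

The mapping of Ref. [5] itself relies on the RWA in the laboratory frame, and it omits the higher transmon levels. Both steps leave errors that accumulate. For example, the usual second-order estimate of the mean Stark shift is $(\Omega_1^2+\Omega_2^2)/2\alpha$. For two 20 MHz tones and a typical anharmonicity of 300 MHz this is 1.3 MHz, against a simulated splitting of 5 MHz.

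Such errors can be reduced by derivative corrections [7,8], Magnus-based corrections [9], and pulses designed beyond the RWA [10–12]. These methods use truncated expansions or calibrate individual gates. Exact inverse engineering of two-level systems [13,14] starts from a prescribed solution rather than a prescribed Hamiltonian. Control theory provides exact final gates [15] and approximate tracking on finite intervals [16], while the general RWA bounds of Ref. [17] grow with time. Time-averaged leakage has recently been minimized numerically [18,19]. To our knowledge, neither exact real-time simulation with a weakly driven multilevel device nor the optimal error over all waveforms has been established.

In this paper, we first remove the RWA for a two-level device. We then remove the two-level approximation as well. Finally, we prove a lower bound on the time-averaged error of every bounded waveform and construct a waveform that attains it asymptotically, including the constant.

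With $\hbar=1$, the Hamiltonian to be simulated is

$$H_T=\frac{b(t)}{2}\sigma_z+\frac12\left[g(t)\sigma_++g^*(t)\sigma_-\right],\tag{1}$$

where $\sigma_z=|1\rangle\langle1|-|0\rangle\langle0|$ and $\sigma_+=|1\rangle\langle0|$. We take $b$ real and continuous, and $g$ continuously differentiable with $|g|\le\Omega$. In the notation of Ref. [5], the general Rabi model is

$$b=\omega_a^*,\qquad g=\Omega_1e^{-i\psi}+\Omega_2e^{i\psi},\qquad \psi=\omega_d^*t+\varphi_0^*,\tag{2}$$

with $\Omega_{1,2}\ge0$ and $\Omega=\Omega_1+\Omega_2$. The stars in Eq. (2) label real simulated parameters.

The device has $N$ levels and one real control $f(t)$:

$$H=H_0+f(t)X,\qquad H_0=\sum_{j=0}^{N-1}E_j|j\rangle\langle j|.\tag{3}$$

Here $X$ is Hermitian and normalized to $X_{10}=1$. We write $\omega_{jk}=E_j-E_k$ and $\omega_a=\omega_{10}>0$.

Let $U(t)$ and $W(t)$ be the propagators of $H$ and $H_T$, with $W$ acting trivially on the higher levels. Setting $K=UW^\dagger$, we define the simulation error

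$$\varepsilon(t)=\frac12\sum_{j=0,1}\ \sum_{k\ne j}|K_{kj}(t)|^2.\tag{4}$$

It counts both leakage and errors inside the qubit subspace. For a suitable diagonal unitary $D$, the first two columns of $K$ and $D$ differ by at most $2\sqrt\varepsilon$ in Frobenius norm. Thus $\varepsilon=0$ means that $U=DW$ on every qubit state. The frame $D$ does not affect populations. In our constructions it is known, so it can also be removed in tomography [20].

We begin with $N=2$, $X=\sigma_x$ and $\Omega<\omega_a$, taking $H_0=\omega_a\sigma_z/2$. In the spirit of dressed-frame methods [21], we look for a solution

$$U(t)=e^{-i\beta(t)\sigma_x/2}\,e^{-i\theta(t)\sigma_z/2}\,W(t)\,e^{i\theta(0)\sigma_z/2}.\tag{5}$$

Define real $p,q$ by $p-iq=ge^{-i\theta}$. Differentiating Eq. (5) gives

$$2i\dot UU^\dagger=(p+\dot\beta)\sigma_x+[q\cos\beta-(\dot\theta+b)\sin\beta]\sigma_y+[q\sin\beta+(\dot\theta+b)\cos\beta]\sigma_z .$$

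This equals $2H$ if $\sin\beta=q/\omega_a$, $\dot\theta+b=\omega_a\cos\beta$ and $2f=p+\dot\beta$. Put $\nu=(\omega_a^2-q^2)^{1/2}$. Using $\dot\beta=\dot q/\nu$ and $\dot q=p\dot\theta-\mathrm{Im}(\dot ge^{-i\theta})$, we obtain

$$\dot\theta=\nu-b,\qquad f=p-\frac{\mathrm{Im}[(\dot g+ibg)e^{-i\theta}]}{2\nu}.\tag{6}$$

The first equation is globally Lipschitz in $\theta$, so its solution exists for all times. We choose $\theta(0)$ so that $q(0)=0$, which gives $U(0)=1$. The last factor in Eq. (5) only fixes the azimuth of the initial state, and we absorb it into $W$. For the Rabi model,

$$\begin{aligned}q&=\Omega_1\sin(\theta+\psi)+\Omega_2\sin(\theta-\psi),\\ f&=\Omega_1\Big[1-\frac{\omega_a^*-\omega_d^*}{2\nu}\Big]\cos(\theta+\psi)+\Omega_2\Big[1-\frac{\omega_a^*+\omega_d^*}{2\nu}\Big]\cos(\theta-\psi).\end{aligned}\tag{7}$$

This waveform requires no knowledge of $W$, and for large $\omega_a$ it reduces to the two tones of Ref. [5]. At all times,

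$$\varepsilon=\sin^2(\beta/2)\le\tfrac12\Big[1-\sqrt{1-\Omega^2/\omega_a^2}\Big].$$

If $(\omega_a^2-\Omega^2)^{1/2}>|\omega_a^*|+|\omega_d^*|$, both phases $\theta\pm\psi$ increase steadily. Then $q$ has a zero between each crest and trough of its stronger term, so the simulation is exact in every half cycle of that carrier.

We now turn to arbitrary $N$. Call a pair $j\ne k$ an edge if $X_{jk}\ne0$, and discard levels not connected to the qubit by edges. Let $\Delta$ be the smallest among the edge frequencies $|\omega_{jk}|$ and the separations between the frequencies of different edges. We assume $\Delta>0$, meaning that the transitions are resolved. For the lowest levels of a transmon, $\Delta$ is of order $\alpha=\omega_{10}-\omega_{21}$. We also set $x=\max_{jk}|X_{jk}|$.

A weak drive reaches distant levels only at high order, so errors on those levels are small but also costly to correct. We use a norm that accounts for both facts. For $0<\eta\le1/x$, give each edge the weight $\eta|X_{jk}|$. Let $w_{jk}$ be the largest product of weights along a path from $j$ to $k$, with $w_{jj}=1$, and define

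$$\|M\|_\eta=\Big\|\big(|M_{jk}|/w_{jk}\big)_{jk}\Big\|,\tag{8}$$

where the right side is the operator norm. Since $w_{jl}w_{lk}\le w_{jk}$, this norm is submultiplicative. It is unchanged by taking adjoints or multiplying by diagonal unitaries, and $\|\eta X\|_\eta\le N$. Our constructions rest on the following correction lemma.

*There is a number $\delta\in(0,1)$, depending only on $N$, with this property. Let $\tau=1/(\delta\Delta)$, and let $A,B$ be unitaries with $\|A-1\|_\eta\le\delta$ and $\|B-1\|_\eta\le\delta$. Then on any interval of length $\tau$ there is a drive with $|f|\le4N^3\eta/\tau$ whose interaction-picture propagator $V$ makes $AVB$ exactly diagonal.*

The proof combines the scaling behind ball-box estimates [22] with linearization about a closed loop, as in the return method [23]. Up to Eq. (13), $C$ denotes constants that depend only on $N$.

Divide the interval $[t_0,t_1]$ into equal slots of length $\tau_0$. In one slot, apply

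$$f=\frac{2\eta}{\tau_0}\,\mathrm{Re}\big[z\,e^{-i(\omega_{kl}t+\arg X_{kl})}\big],\qquad |z|\le1,$$

where $(k,l)$ is an edge. The resonant part of this pulse generates

$$G_{kl}(z)=\exp\big[-i\eta|X_{kl}|\,(z|k\rangle\langle l|+z^*|l\rangle\langle k|)\big].\tag{9}$$

For each pair $k>j$, choose a self-avoiding path $j=l_0,l_1,\dots,l_m=k$ that attains $w_{kj}$, and call its weights $\vartheta_1,\dots,\vartheta_m$. If $m=1$, let $F_{kj}=G_{kj}$. Otherwise let

$$\begin{aligned}R_\pm&=G_{l_ml_{m-1}}(\pm i)\,G_{l_{m-1}l_{m-2}}(i)\cdots G_{l_2l_1}(i),\\ F_{kj}(z)&=R_+G_{l_1j}(z/2)R_+^{-1}\;R_-G_{l_1j}(-z/2)R_-^{-1}.\end{aligned}$$

The inverses are available because $G(z)^{-1}=G(-z)$. Both $R_\pm$ fix $|j\rangle$, and $(R_+-R_-)|l_1\rangle=2\sin\vartheta_2\cdots\sin\vartheta_m|k\rangle$. Hence

$$F_{kj}(z)=1-ic_{kj}w_{kj}\big(z|k\rangle\langle j|+z^*|j\rangle\langle k|\big)+O(|z|^2),\tag{10}$$

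with $(\sin1)^N\le c_{kj}\le1$.

Concatenate these blocks, with one parameter $z_{kj}$ for each pair. The resulting pulse train has at most $2N^3$ slots, which gives the amplitude bound. Its resonant part $H_R$ has propagator $V_0(\mathbf z)=\prod F_{kj}(z_{kj})$. Let $H_I$ and $V(\mathbf z)$ be the full interaction-picture Hamiltonian and propagator, and put $S(t)=\int_{t_0}^t(H_I-H_R)\,dt'$. Integration by parts, as in Ref. [17], gives

$$V-V_0=-iS(t_1)V-\int_{t_0}^{t_1}V_0(t_1,t)\,[H_RS-SH_I]\,V(t,t_0)\,dt.\tag{11}$$

Within a slot, each term in the $(j,k)$ entry of $H_I-H_R$ has size at most $C\eta|X_{jk}|/\tau$ and frequency at least $\Delta$ in modulus. Therefore $\|S\|_\eta\le C/(\Delta\tau)$. Also, $\|H_I\|_\eta$ and $\|H_R\|_\eta$ are at most $C/\tau$, so all propagators in Eq. (11) have norm at most $C$. It follows that $\|V-V_0\|_\eta\le C/(\Delta\tau)$.

These estimates persist when $\mathrm{Re}\,z_{kj}$ and $\mathrm{Im}\,z_{kj}$ are continued to complex values of modulus at most 2. Cauchy's inequalities then apply for $|\mathbf z|\equiv\max|z_{kj}|\le1$. They bound the first derivatives of $V-V_0$ by $C/(\Delta\tau)$ and the second derivatives of $V_0$ by $C$, in the same norm.

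For $k>j$, define $\Phi_{kj}(\mathbf z)=i[AV(\mathbf z)B]_{kj}/(c_{kj}w_{kj})$. By Eq. (10) and the bounds above, $\Phi$ and its real Jacobian $\Phi'$ satisfy

$$|\Phi(0)|\le C_0\Big(\delta+\frac1{\Delta\tau}\Big),\qquad \|\Phi'(\mathbf z)-1\|\le C_0\Big(|\mathbf z|+\delta+\frac1{\Delta\tau}\Big),\tag{12}$$

where $C_0\ge1$ depends only on $N$. Take $r=1/(4C_0)$ and $\delta=1/(\Delta\tau)=r/(4C_0)$. Then $\mathbf z\mapsto\mathbf z-\Phi(\mathbf z)$ maps the ball $|\mathbf z|\le r$ into itself with Lipschitz constant at most $1/2$. Its iterates converge geometrically to a zero of $\Phi$. At that zero $AVB$ is triangular and unitary, hence diagonal. This proves the lemma.

To apply it, write $\tilde U=e^{iH_0t}U$ and $\tilde W=\exp(\frac i2\sigma_z\int_0^tb)\,W$. The generator of $\tilde W$ is $(\tilde g\sigma_++\mathrm{H.c.})/2$, where $\tilde g=g\exp(i\int_0^tb)$. Because $w_{10}\ge\eta$, its weighted norm is at most $\Omega/2\eta$.

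Suppose that $\tilde U(t_0)=D\tilde W(t_0)$ with $D$ diagonal, as is true at $t_0=0$. Choose

$$\eta=\Omega\tau/\delta,\qquad A=1,\qquad B=B(t_0)\equiv D\tilde W(t_0)\tilde W^\dagger(t_0+\tau)D^\dagger .$$

Then $\|B-1\|_\eta\le e^{\delta/2}-1\le\delta$. The lemma makes $VB$ diagonal, and $\tilde U(t_0+\tau)=(VB)D\tilde W(t_0+\tau)$, so the step can be repeated indefinitely. Within a step, $\tilde U\tilde W^\dagger$ changes by at most $\|X\|\int|f|\,dt+\Omega\tau/2$. The condition $\eta\le1/x$ reads $\Omega\le\delta^2\Delta/x$. Whenever it holds, we have a drive with

$$|f|\le C\Omega,\qquad \varepsilon(n\tau)=0\quad(n=0,1,2,\dots),\qquad \sup_{t\ge0}\varepsilon(t)\le C\,(x\Omega/\Delta)^2.\tag{13}$$

Leakage, Stark shifts and Bloch–Siegert shifts thus leave no error at the grid times, to any order. The grid spacing is set by the device alone, and the ratio $\Omega/\omega_a^*$ is unrestricted.

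We next determine how small the error can be on average. Fix the device, use units with $\omega_a=1$, and scale the target as

$$g(t)=s\gamma(st),\qquad b(t)=s\mu(st),$$

with $\gamma$, $\gamma'$ and $\mu$ bounded. For Eq. (2), this multiplies all four simulated frequencies by $s$ and leaves the simulated physics unchanged. Besides $\Delta>0$, we assume that there is no multiphoton resonance: apart from $\omega_{10}$ and $\omega_{01}$, no $\omega_{jk}$ with $j\ne k$ is an integer multiple of $\omega_a$. Both assumptions hold for almost all spectra.

We allow every measurable drive with $|f|\le f_{\max}$. The bound $f_{\max}>0$ is arbitrary but independent of $s$, so strong and broadband drives are included. Let $\langle\cdot\rangle$ denote the average over $[0,T]$. Our main result is that, for all sufficiently small $s$ and all $T\ge s^{-2}$,

$$-Cs^3\le\inf_f\,\langle\varepsilon\rangle-\Lambda\langle|g|^2\rangle\le Cs^{2+1/(N+1)},\tag{14}$$

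where

$$\Lambda=\frac1{16\omega_a^2}+\frac18\sum_{j=0,1}\sum_{k\ge2}|X_{kj}|^2\left[\frac1{(\omega_{kj}-\omega_a)^2}+\frac1{(\omega_{kj}+\omega_a)^2}\right].\tag{15}$$

From here on, constants may depend on the device, $\gamma$, $\mu$ and $f_{\max}$, but not on $s$, $T$ or $f$. The coefficient $\Lambda$ is what first-order perturbation theory gives for the dressing by a steady tone. The content of Eq. (14) is that no waveform does better, and that this value can be sustained forever.

We prove the lower bound first. We may assume $\langle\varepsilon\rangle\le\Lambda\sup|g|^2$, since otherwise it is immediate. Then $\rho=\sqrt\varepsilon+s$ obeys $\langle\rho^2\rangle=O(s^2)$ and $\langle\rho\rangle=O(s)$. The equation of motion is

$$i\dot K=(H_0+fX)K-KH_T,$$

and it closes on the first two columns of $K$.

Consider polynomials in the entries of these columns and their conjugates. Call such a polynomial $Y$ *small* if it vanishes whenever $\varepsilon=0$. By the remark after Eq. (4), a small polynomial is $O(\sqrt\varepsilon)$. Its derivative has the form $\dot Y=Y_0+fY_1+O(s)$, with polynomials $Y_0$ and $Y_1$. Moreover $Y_0$ is small, because evolution under $H_0$ preserves $\varepsilon=0$.

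For $j\in\{0,1\}$ and $k\ne j$, set $y_{kj}=K_{kj}K_{jj}^*$. Also set $v=gK_{11}K_{00}^*$. The equation of motion gives

$$\begin{aligned}i\dot y_{kj}&=\omega_{kj}y_{kj}+f\,(X_{kj}+Y_{kj})-e_{kj}+O(s\rho),\\ i\dot v&=\omega_av+fgZ_0+O(s^2).\end{aligned}\tag{16}$$

Here $Y_{kj}$ is small, $Z_0$ is a polynomial, $e_{10}=e_{01}^*=v/2$, and all other $e_{kj}$ vanish. In particular, $\phi=-\mathrm{Im}\,y_{10}$ satisfies $\phi=O(\rho)$ and $f=\dot\phi+O(\rho)$.

The drive is therefore nearly the derivative of a small quantity. This allows integrations by parts of the kind used in singular optimal control [24]. For any polynomial $Z$ and any small $Y$,

$$\begin{aligned}\langle fg^2Z\rangle&=-\Big\langle\phi\,\tfrac{d}{dt}(g^2Z)\Big\rangle+O(s^3)=O(s^3),\\ \langle fgY\rangle&=-\langle\phi g\dot Y\rangle+O(s^3)=-\langle\phi\dot\phi\,gY_1\rangle+O(s^3)\\&=\tfrac12\Big\langle\phi^2\,\tfrac{d}{dt}(gY_1)\Big\rangle+O(s^3)=O(s^3).\end{aligned}\tag{17}$$

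We have used that $\dot g=O(s^2)$, that polynomials have bounded time derivatives, and that all boundary terms are $O(s/T)=O(s^3)$. The same estimates hold with $g^*$ in place of $g$.

Now average the time derivatives of $v^2$, $y_{kj}v^*$ and $y_{kj}v$. Equations (16) and (17) give $\langle v^2\rangle=O(s^3)$ and

$$\begin{aligned}(\omega_{kj}-\omega_a)\langle y_{kj}v^*\rangle+X_{kj}\langle fv^*\rangle&=\langle e_{kj}v^*\rangle+O(s^3),\\(\omega_{kj}+\omega_a)\langle y_{kj}v\rangle+X_{kj}\langle fv\rangle&=\langle e_{kj}v\rangle+O(s^3).\end{aligned}\tag{18}$$

Note that $\langle|v|^2\rangle=\langle|g|^2\rangle+O(s^4)$. For $(k,j)=(1,0)$, the first line therefore forces

$$\langle fv^*\rangle=\tfrac12\langle|g|^2\rangle+O(s^3).$$

Since $f$ is real, $\langle fv\rangle$ has the same value to this accuracy. Every accurate simulation must contain this resonant component, and it also drives the other transitions. Define

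$$y_{kj}^0(v)=-\frac{X_{kj}}2\left[\frac{v}{\omega_{kj}-\omega_a}+\frac{v^*}{\omega_{kj}+\omega_a}\right],\tag{19}$$

omitting the term with zero denominator in $y^0_{10}$ and in $y^0_{01}$. For each retained term, the right side of the corresponding line of Eq. (18) is $O(s^3)$. Hence $\langle y_{kj}y_{kj}^{0*}\rangle=\langle|y^0_{kj}|^2\rangle+O(s^3)$. Expanding $\langle|y_{kj}-y_{kj}^0|^2\rangle\ge0$ and using $|K_{kj}|\ge|y_{kj}|$, we obtain

$$\langle\varepsilon\rangle\ge\frac12\sum_{j=0,1}\sum_{k\ne j}\langle|y^0_{kj}|^2\rangle-O(s^3)=\Lambda\langle|g|^2\rangle-O(s^3).\tag{20}$$

This is the lower bound in Eq. (14).

To attain it, we use cycles with three stages: a short train that dresses the states, a long stretch of the ordinary drive, and a short train that restores exactness. Suppose a cycle starts at $t_0$ with $\tilde U(t_0)=D\tilde W(t_0)$. The reference evolution $U_r=e^{-iH_0t}D\tilde W$ is generated by $H_0+h$, where

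$$h=\tfrac12(\zeta\sigma_++\zeta^*\sigma_-),\qquad \zeta=D_{11}D_{00}^*\,\tilde g\,e^{-i\omega_at},\qquad i\dot\zeta=\omega_a\zeta+O(s^2).$$

During the long stretch we apply $f=\mathrm{Re}\,\zeta$. For the Rabi model this is the two-tone drive of Ref. [5] with a common phase shift. The matrix $J=UU_r^\dagger$ satisfies $|J_{jk}|=|K_{jk}|$ and

$$i\dot J-[H_0,J]=fXJ-Jh.\tag{21}$$

We need a solution of Eq. (21) that is correct to leading order in every entry. Let $d_{jk}$ be the smallest number of edges joining $j$ and $k$. At $\eta=s$, the weight $w_{jk}$ lies between positive constant multiples of $s^{d_{jk}}$. Consider matrices whose $(j,k)$ entry is a polynomial in $\zeta,\zeta^*$ with no terms of degree below $d_{jk}$. Write $\simeq$ when two such matrices have the same terms of degree $d_{jk}$ in each entry. By the triangle inequality for $d$, this relation respects products.

Let $\mathcal L=\omega_a(\zeta\partial_\zeta-\zeta^*\partial_{\zeta^*})-[H_0,\cdot\,]$. We seek $Q$, with $Q_{jj}=1$ and $Q_{jk}$ homogeneous of degree $d_{jk}$, such that

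$$\mathcal LQ\simeq fXQ-Qh,\qquad f=(\zeta+\zeta^*)/2.\tag{22}$$

In entry $(j,k)$, the operator $\mathcal L$ multiplies $\zeta^m\zeta^{*n}$ by $(m-n)\omega_a-\omega_{jk}$. The relevant terms on the right involve only entries of $Q$ at distance $d_{jk}-1$, so Eq. (22) can be solved by induction on the distance. By the nonresonance assumption, the multiplier vanishes only for $\zeta$ in entry $(1,0)$ and for $\zeta^*$ in entry $(0,1)$. In those two cases the right side vanishes too, and we set the coefficient to zero. On edges with $j\in\{0,1\}$, the result is $Q_{kj}=y^0_{kj}(\zeta)$. Along the actual $\zeta(t)$ we have $\|Q\|_s=O(1)$, and $Q$ solves Eq. (21) with a residual that is $O(s)$ in $\|\cdot\|_s$.

The matrix $Q$ is also nearly unitary. Equation (22) and its adjoint show that $\Gamma=Q^\dagger Q-1$ obeys $\mathcal L\Gamma\simeq[h,\Gamma]$. Its diagonal entries have no constant term, and the two resonant coefficients vanish by our choice. The same induction then gives $\Gamma\simeq0$, so $\|\Gamma\|_s=O(s)$. By the binomial series, the unitary $\hat Q=Q(1+\Gamma)^{-1/2}$ satisfies $\|\hat Q-Q\|_s=O(s)$.

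For $s\le\eta\le1/x$, the definition of the weights gives

$$\|M\|_\eta\le\|M\|_s\le(\eta/s)^{N-1}\|M\|_\eta .\tag{23}$$

If $M$ has zero diagonal, it also gives $\|M\|_\eta\le(s/\eta)\|M\|_s$. We can therefore fix $L\ge1$, independent of $s$, so that $\|Q-1\|_{Ls}$ and $\|B(t)-1\|_{Ls}$ are at most $\delta/4$ at all times.

In the first stage, ending at $t_1=t_0+\tau$, we use the lemma with

$$\eta=Ls,\qquad A=e^{iH_0t_1}\hat Q^\dagger(t_1)e^{-iH_0t_1},\qquad B=B(t_0).$$

This gives $J(t_1)=\hat Q(t_1)D'$, where $D'=AVB$ is diagonal. Each of $A$, $V$ and $B$ is $1+O(s)$ in operator norm, and so is $D'$. Since $D'$ is diagonal, it follows that $\|J-Q\|_s=O(s)$ at $t_1$.

In the second stage we apply $f=\mathrm{Re}\,\zeta$ for a time $T_0=s^{-1/(N+1)}$. In the norm with $\eta=sT_0$, both $fX$ and $h$ are $O(1/T_0)$, and conjugation by $e^{iH_0t}$ is an isometry. Gronwall's inequality applied to Eq. (21) gives $\|J-Q\|_{sT_0}=O(sT_0)$. By Eq. (23), throughout this stage

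$$\|J-Q\|_s=O(sT_0^N)=O(1/T_0).\tag{24}$$

The edges thus contribute $|y^0_{kj}(\zeta)|^2+O(s^2/T_0)$ to the sum in Eq. (4), and the other pairs contribute $O(s^4)$. The terms in $\zeta^2$ and $\zeta^{*2}$ average to $O(s^2/T_0)$. Hence the mean of $\varepsilon-\Lambda|g|^2$ over this stage is $O(s^2/T_0)$.

In the third stage, starting at $t_2=t_1+T_0$, we use the lemma with

$$\eta=Ls,\qquad A=1,\qquad B=e^{iH_0t_2}J(t_2)e^{-iH_0t_2}B(t_2).$$

Its hypothesis holds for small $s$ by Eq. (24) and the choice of $L$. Afterwards $\tilde U\tilde W^\dagger$ is exactly diagonal, so the next cycle starts with no error.

The two trains occupy a fraction $O(1/T_0)$ of the cycle, and $\varepsilon=O(s^2)$ during them. An incomplete last cycle contributes $O(s^2T_0/T)$ to the average. The drive is $O(s)$ throughout, so it respects $f_{\max}$ for small $s$. This proves the upper bound in Eq. (14), with a single waveform for all $T$.

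For a transmon, $|X_{21}|^2\approx2$ and $\alpha\ll\omega_a$, so $\Lambda\approx1/4\alpha^2$. For $\omega_d^*\ne0$, the long-time mean of $|g|^2$ is $\Omega_1^2+\Omega_2^2$. The optimal error in the encoding of Ref. [5] is therefore $\Lambda(\Omega_1^2+\Omega_2^2)$ to leading order.

One may also align any other fixed axis of the simulated spin with the qubit's $z$ axis. Equation (14) still applies, with $|g|$ equal to the component of the simulated field perpendicular to that axis. This field is

$$\big((\Omega_1+\Omega_2)\cos\psi,\ (\Omega_1-\Omega_2)\sin\psi,\ \omega_a^*\big).$$

Its matrix of long-time second moments is diagonal, and the best axis removes the largest eigenvalue from the trace. The optimum over all bounded waveforms and all such encodings is thus

$$\bar\varepsilon_{\min}=\Lambda\,\min\Big\{\Omega_1^2+\Omega_2^2,\ \ (\omega_a^*)^2+\tfrac12(\Omega_1-\Omega_2)^2\Big\}+o(s^2).\tag{25}$$

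The second option is the dressed-basis encoding used in Ref. [4]. It is the better one when $\Omega_1+\Omega_2>\sqrt2\,|\omega_a^*|$. For the isotropic model, its leading error does not depend on the simulated driving strength. Table I evaluates both options.

**Table I.** Leading term of the optimal error for parameter sets from Ref. [5]. Frequencies are in units of $2\pi$ MHz. The entries are values of the formulas with $\Lambda=1/4\alpha^2$ and an assumed $\alpha/2\pi=300$ MHz.

| $\Omega_1$ | $\Omega_2$ | $\omega_a^*$ | Encoding of Ref. [5] | Best encoding |
|---|---|---|---|---|
| 20 | 20 | 10 | $2.2\times10^{-3}$ | $2.8\times10^{-4}$ |
| 20 | 1 | 5 | $1.1\times10^{-3}$ | $5.7\times10^{-4}$ |
| 20 | 20 | 5 | $2.2\times10^{-3}$ | $6.9\times10^{-5}$ |

These results concern coherent evolution of finitely many levels, with known $H_0$ and $X$ and with ideal pulse switching. Equations (6) and (7) are exact for every $\Omega<\omega_a$. The multilevel constants are conservative and depend on $N$, so we do not claim that the correction trains are certified at the amplitudes of Table I. Every dimensionless regime of the Rabi model can nevertheless be brought within their range by lowering the overall scale $s$. In practice, decoherence limits how far this can be taken.

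In summary, the general semi-classical Rabi model can be simulated through one drive line with neither the RWA nor the two-level approximation. The error can be returned exactly to zero at regular intervals and kept uniformly small in between, for an unlimited time. Equations (14) and (25) give its smallest possible average to leading order. That minimum is reached by the ordinary drive interrupted by short correction trains, and no bounded pulse shape can improve on it.
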